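\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Efficient bandit allocation without a reward family,\\ via conformal martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lai--Robbins bound, and its extension to structured problems by Graves and Lai, give the smallest regret achievable in a stochastic bandit when the family of reward distributions is known. Subsampling policies reach the first bound without being told the family, but their efficiency is established only within exponential families. We determine how far efficiency without a known family extends in two basic models. For bandits whose best arm stochastically dominates the others, we find the optimal constant and attain it with one policy that uses only ranks. This constant equals that of Lai and Robbins exactly when the likelihood ratio is monotone, so the policy is efficient in every monotone likelihood ratio family at once. For rewards that equal a location plus iid noise, we show that ignorance of the noise law costs nothing to first order. One policy attains the known-noise bound in unstructured, linear and other structured bandits, under continuity conditions and with no moment assumption. Both policies use conformal martingales in which the best arm supplies the calibration sample.
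\end{abstract}

\noindent\textbf{Keywords:} Multi-armed bandits; Lai--Robbins bound; conformal martingales; stochastic dominance; adaptive inference; linear bandits.

\section{Introduction}

A trial that compares doses, or a service that compares server configurations, must learn which option is best while using inferior options as little as possible. The experimenter often has good reason to think that the options are ordered, or that they shift a common response. The shape of that response is seldom known. It may be skewed, heavy tailed, or recorded on an arbitrary scale.

Formally, there are $K\ge2$ arms, and arm $a$ yields iid real rewards with law $P_a$. A policy pulls one arm at a time, based on past rewards and independent randomization. Let $N_a(T)$ count the pulls of $a$ among the first $T$, and let $*$ denote a best arm. A policy is \emph{uniformly good} on a class of bandits if $\E N_a(T)=o(T^\epsilon)$ for every bandit in the class, every suboptimal arm $a$ and every $\epsilon>0$. Lai and Robbins (1985) proved that, on a regular one-parameter family, every uniformly good policy satisfies
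\begin{equation}\label{eq:LR}
\liminf_{T\to\infty}\frac{\E N_a(T)}{\log T}\ge\frac1{\KL(P_a\|P_*)} .
\end{equation}
A policy that attains \eqref{eq:LR} is called \emph{efficient}.

Most efficient policies are built from the likelihood of the family. Those of Chan (2020) and Baudry et al.\ (2020) are exceptions. They compare sample means with subsample means, and are efficient in one-parameter exponential families without being told which one generates the data. To our knowledge, it has remained open whether a policy can be efficient without knowing the family once the sample mean is no longer sufficient. This includes the textbook model in which a reward is a location plus noise of unknown law.

Some link between the arms is needed. If the laws are arbitrary, moving a small mass far to the right makes any arm the best at a negligible cost in divergence, and logarithmic regret is impossible (see Ashutosh et al., 2021). We study two links: stochastic dominance and a common noise law.

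Our starting point is the change detector of Bhattacharyya and Ramdas (2026). They rank new observations against a long pre-change record and bet on the ranks with a fixed countable dictionary. They show that the bets recover the full Kullback--Leibler rate although neither distribution is known, and they spread the error budget over time with near-harmonic weights. A bandit provides a long record at no cost, because pulls of the best arm incur no regret. We therefore rank each challenger against the best arm. To keep validity under one-sided nulls and adaptive sampling, we give every challenger reward a fresh calibration batch.

\paragraph{Notation.} We write $F_a$ for the CDF of $P_a$ and $P\varphi=\int\varphi\,dP$. The relation $P\succeq Q$ means that $P$ stochastically dominates $Q$. We use $1/\infty=0$, $\inf\varnothing=\infty$, and the thresholds
\[
\beta_t:=t\log^2(e+t),\qquad\text{for which}\quad \textstyle\sum_t1/\beta_t<\infty,\quad \log\beta_t\sim\log t .
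\]

\subsection{Summary of contributions}
\begin{itemize}
\item \textbf{The optimal constant for ordered arms.} One rank-based policy attains the best possible value of $\lim\E N_a(T)/\log T$ on every bandit with a dominant arm (Theorem~\ref{th:ordered}).
\item \textbf{When the family need not be known.} That policy is efficient in every monotone likelihood ratio family. If a likelihood ratio is not monotone, no policy that is uniformly good on ordered bandits is efficient there (Corollary~\ref{cor:mlr}).
\item \textbf{Adaptation to an unknown noise law.} A second policy matches the lower bound for policies that know the noise law. It covers translation-invariant structures and linear bandits (Theorem~\ref{th:additive}).
\end{itemize}

\subsection{Related Work}

\paragraph{Policies for a known class.} Burnetas and Katehakis (1996) extended \eqref{eq:LR} to general classes. Matching policies exist for rewards with a known upper bound (Honda and Takemura, 2015) and with a known moment bound (Agrawal et al., 2021). Their constants are those of the large class, and are generally worse than \eqref{eq:LR}.

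\paragraph{Subsampling policies.} The closest results are those of Chan (2020) and Baudry et al.\ (2020), which follow Baransi et al.\ (2014). They cover exponential families whose sufficient statistic is the reward. Chan also treats normal rewards with unknown variances by a separate policy. Every one-parameter family of the former kind has monotone likelihood ratio, so it falls under Corollary~\ref{cor:mlr}.

\paragraph{Structured bandits.} The lower bound is due to Graves and Lai (1997). It is attained for Gaussian linear bandits by Lattimore and Szepesv\'ari (2017), and for general structures by Combes et al.\ (2017) and Dong and Ma (2023), with a specified likelihood model. We borrow from this line the scheme of planning, testing and exploiting, whose design step goes back to Chernoff (1959).

\paragraph{Ranks and betting.} Adaptation to an unknown noise law is a classical theme in estimation (Stein, 1956; Bickel, 1982). H\'ajek (1974) showed that ranks lose no information in the Bahadur sense, and inverting a rank test over shifts is due to Hodges and Lehmann (1963). Likelihood projections under order constraints are treated by Robertson et al.\ (1988). For conformal martingales see Vovk (2021). Recent work studies betting against stochastic dominance (Arnold et al., 2026), optimal growth from countable families of bets (Ramdas, 2026), and optimal rates of testing and bandit identification (Degenne and Serr\'e, 2026). Our criterion is regret.

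\paragraph{Outline of the paper.} Section~\ref{sec:main} gives the models, the policies and their validity. Section~\ref{sec:opt} states the optimality results, and Section~\ref{sec:conc} concludes. Auxiliary lemmas are in Appendix~\ref{app:lem} and the proofs of the main results are in Appendix~\ref{app:proofs}.

\section{Background and Main Results}\label{sec:main}

\subsection{Preliminaries}

\paragraph{Ordered bandits.} A bandit is \emph{ordered} if some arm $*$ has $P_*\succeq P_a$ for all $a$. Arm $a$ is suboptimal if $P_a\ne P_*$. When means exist, these are exactly the arms with a smaller mean. Atoms and ties between arms are allowed. Define
\[
I(P,Q):=\inf_{Q'\succeq Q}\KL(P\|Q')\le\KL(P\|Q).
\]
Pinsker's inequality gives $I(P_a,P_*)>0$ for each suboptimal $a$.

\paragraph{Additive bandits.} Here a reward from arm $a$ is $\mu_a+\xi$, where the noise $\xi$ has an unknown continuous CDF $F$ common to all arms. The vector $\mu$ lies in a known Borel set $\Gamma\subseteq\R^K$, each element of which has a unique largest coordinate. We center the noise by requiring $\E\arctan\xi=0$. Every symmetric law satisfies this. If $\Gamma$ is invariant under adding a constant to all coordinates, the centering is no restriction at all. Put
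\[
\Delta_a:=\mu_*-\mu_a,\qquad \Reg_T:=\sum_a\Delta_a\E N_a(T),\qquad
\kappa(z):=\KL\big(\mathrm{law}(\xi)\,\|\,\mathrm{law}(\xi+z)\big),
\]
with $\kappa(\pm\infty):=\infty$. Let $\Lambda_b:=\{\lambda\in\Gamma:\lambda_b<\max_a\lambda_a\}$ be the set on which $b$ is not best. The confusing alternatives and their closed version are
\[
\Alt:=\{\lambda\in\Lambda_*:\lambda_*=\mu_*\},\qquad
\overline{\Alt}:=\{\lambda\in\mathrm{cl}\,\Lambda_*:\lambda_*=\mu_*\}.
\]
The Graves--Lai constant for known $F$ is
\begin{equation}\label{eq:GL}
c(\mu,F):=\inf\Big\{\sum_{a\ne*}\eta_a\Delta_a:\ \text{all }\eta_a>0,\ \inf_{\lambda\in\Alt}\sum_{a\ne*}\eta_a\kappa(\lambda_a-\mu_a)\ge1\Big\}.
\end{equation}
We write $\bar c(\mu,F)$ for the same quantity with $\overline{\Alt}$ in place of $\Alt$.

\paragraph{Standard tools.} Ville's inequality says that a nonnegative supermartingale started at one satisfies $\P(\sup_nM_n\ge x)\le1/x$. The DKW inequality (Massart, 1990) says that an empirical CDF of $n$ iid variables is at sup-distance more than $x$ from the true CDF with probability at most $2e^{-2nx^2}$. For probability measures on a compact metric space,
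\begin{equation}\label{eq:DV}
\KL(P\|Q)=\sup_\varphi\{P\varphi-\log Qe^\varphi\}=\sup_\varphi\{P\varphi+1-Qe^\varphi\},
\end{equation}
where $\varphi$ may range over either continuous or bounded measurable functions (Dupuis and Ellis, 1997, Lemma 1.4.3, optimizing over an added constant for the second form).

\subsection{Allocation by sample means and its limitations}

A subsampling policy pulls a challenger when its mean could plausibly be that of an equally small sample from the leading arm. Its evidence therefore accrues at the large deviation rate of a sample mean. In a natural exponential family this rate is $\KL(P_a\|P_*)$. In other families it can be smaller.

\begin{example}\label{ex:mean}
For standard Laplace noise and a small gap $\Delta$, the rate of the mean is asymptotic to $\Delta^2/4$, whereas $\kappa(\Delta)=\Delta+e^{-\Delta}-1\sim\Delta^2/2$. For standard Cauchy noise the mean of a sample has the law of one observation, so its rate is zero, whereas $\kappa(\Delta)=\log(1+\Delta^2/4)$.
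\end{example}

\subsection{Our method for allocation without a reward family}

\paragraph{Duels.} Fix arms $a\ne b$. The $i$th \emph{duel} of the pair $(a,b)$ consists of one reward $X_i$ from $a$, calibration rewards $Y_{i1},\dots,Y_{ii}$ from $b$, and an independent $U_i\sim U(0,1)$. Different duels of a pair use different rewards. For a shift $\delta\in\R$, the conformal $p$-value is
\[
p_{ab,i}(\delta):=\frac{\#\{j:Y_{ij}<X_i-\delta\}+U_i\big(1+\#\{j:Y_{ij}=X_i-\delta\}\big)}{i+1}.
\]
Its population version is
\begin{equation}\label{eq:V}
V_{ab,i}(\delta):=(1-U_i)F_b\big((X_i-\delta)-\big)+U_iF_b(X_i-\delta).
\end{equation}

\paragraph{Betting dictionaries.} Following Bhattacharyya and Ramdas (2026), consider the densities $e^\varphi/\int_0^1e^\varphi$ on $[0,1]$, where $\varphi$ is continuous and piecewise linear with rational breakpoints and rational values there. The \emph{full dictionary} contains all of them. The \emph{monotone dictionary} contains the nonincreasing ones. Enumerate either as $(f_\theta)_{\theta\ge1}$, inserting copies of the constant density so that $f_1\equiv1$ and $\log f_\theta$ is $\theta$-Lipschitz. As $\log f_\theta$ has a zero, $|\log f_\theta|\le\theta$. Define
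\[
M_{ab,n}(\delta):=\sum_{\theta\ge1}2^{-\theta}\prod_{i=\theta}^nf_\theta\big(p_{ab,i}(\delta)\big),\qquad
J_{ab,\theta}(\delta):=\E\log f_\theta\big(V_{ab,1}(\delta)\big).
\]
Empty products equal one, so only $n$ bets are in play after $n$ duels. Keeping one term of the mixture gives
\begin{equation}\label{eq:mix}
\log M_{ab,n}(\delta)\ge\sum_{i=1}^n\log f_\theta\big(p_{ab,i}(\delta)\big)-\theta^2\qquad\text{for every }\theta .
\end{equation}

\begin{proposition}[Information retained by the dictionaries]\label{prop:info}\leavevmode
\begin{enumerate}
\item For the monotone dictionary and any $P_a,P_b$, $\ \sup_\theta J_{ab,\theta}(0)\ge I(P_a,P_b)$.
\item For the full dictionary in an additive bandit, each $J_{ab,\theta}$ extends continuously to $[-\infty,\infty]$, and there $\sup_\theta J_{ab,\theta}(\delta)=\kappa(\delta+\mu_b-\mu_a)$.
\end{enumerate}
\end{proposition}

\paragraph{Algorithm 1 (ordered bandits).} Use the monotone dictionary. Duel $i$ of $(a,b)$ is formed from the $i$th reward of $a$ and the rewards of $b$ numbered $i(i-1)/2+1,\dots,i(i+1)/2$. In round $r=1,2,\dots$, with $N_a$ the current counts:
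\begin{enumerate}
\item For each pair let $n_{ab}$ be the largest $n\le N_a$ with $n(n+1)/2\le N_b$.
\item Call $a$ \emph{active} if $M_{ab,n_{ab}}(0)<\beta_r$ for all $b\ne a$.
\item Pull every active arm once. If no arm is active, pull every arm once.
\end{enumerate}
This policy has no tuning parameter, and it sees the rewards only through comparisons between them.

\medskip
In a structured bandit one arm can be informative about another, so the policy must also decide which duels to run. Define the \emph{center} of numbers $x_1,\dots,x_n$ as the unique root $m$ of $\sum_i\arctan(x_i-m)=0$.

\paragraph{Algorithm 2 (additive bandits).} Use the full dictionary and fresh rewards for every pull. Stage $s=1,2,\dots$ has five steps.
\begin{enumerate}
\item Pull each arm once. Let $\hat\mu_a$ be the center of the $s$ rewards of arm $a$ gathered in this step so far. Let $b=b_s$ maximize $\hat\mu_a$, and put $\hat\Delta_a:=\hat\mu_b-\hat\mu_a$.
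\item Pull $b$ a further $s^8$ times, and let $\tilde\mu_s$ be the center of these rewards. Put
\[A_s:=\{\lambda\in\Lambda_b:|\lambda_b-\tilde\mu_s|\le1/s\}.\]
\item Let $k_s:=\lceil\log(s+1)\rceil$. With $n$ the number of past duels of $(a,b)$, put
\[\hat I_a(\delta):=\max_{\theta\le k_s}\frac1n\sum_{i\le n}\log f_\theta(p_{ab,i}(\delta)),\]
or zero if $n=0$. Among nonnegative integer vectors $m=(m_a)_{a\ne b}$ with sum $s$, choose $m_s$ to maximize
\[
\frac{\hat\Psi_s(m)}{1+\sum_am_a\hat\Delta_a},\qquad\text{where}\quad\hat\Psi_s(m):=\inf_{\lambda\in A_s}\sum_{a\ne b}m_a\hat I_a(\lambda_a-\lambda_b).
\]
\item For each $a\ne b$ run $m_{s,a}+1$ new duels of $(a,b)$. With $n_{ab}$ the updated totals, put
\[
Z_s:=\min\Big\{s^3,\ \inf_{\lambda\in A_s}\sum_{a\ne b}\log M_{ab,n_{ab}}(\lambda_a-\lambda_b)\Big\}.
\]
\item Pull $b$ for as long as the index $t$ of the next pull satisfies $\log\beta_t\le Z_s$.
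\end{enumerate}
Ties are broken in a fixed order. The infima are universally measurable, since $\Gamma$ is Borel. We call steps 1--4 \emph{exploration} and step 5 \emph{exploitation}. Exploration does not depend on the clock or on the rewards seen in exploitation.

\begin{theorem}[Validity of the eliminations]\label{th:valid}\leavevmode
\begin{enumerate}
\item In an ordered bandit there is a random integer $R$ with $\E R\le(K-1)\sum_r1/\beta_r$ such that, under Algorithm 1, arm $*$ is active in every round $r>R$.
\item In an additive bandit, the total number of pulls of suboptimal arms made by Algorithm 2 in exploitation has finite expectation.
\end{enumerate}
\end{theorem}

\section{Optimality properties of the conformal policies}\label{sec:opt}

\subsection{Lower bounds and an impossibility result}

We first record the benchmarks. Both follow from the usual change of measure, and the second is the bound of Graves and Lai (1997).

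\begin{proposition}[Information lower bounds]\label{prop:lower}\leavevmode
\begin{enumerate}
\item A policy that is uniformly good on ordered bandits satisfies
\[\liminf_T\E N_a(T)/\log T\ge1/I(P_a,P_*)\]
for every ordered bandit and every suboptimal $a$.
\item Fix $F$. A policy that is uniformly good on the additive bandits $\{(\mu,F):\mu\in\Gamma\}$ satisfies $\liminf_T\Reg_T/\log T\ge c(\mu,F)$, even if it is designed with knowledge of $F$.
\end{enumerate}
\end{proposition}

Say that $(P,Q)$ has \emph{monotone likelihood ratio} if the ratio of the density of $P$ to that of $Q$ equals a nonincreasing function $L:\R\to[0,\infty]$, $(P+Q)$-almost everywhere. This implies $Q\succeq P$.

\begin{proposition}[The price of an unknown family]\label{prop:mlr}
If $(P,Q)$ has monotone likelihood ratio, then $I(P,Q)=\KL(P\|Q)$. If it does not and $\KL(P\|Q)<\infty$, then $I(P,Q)<\KL(P\|Q)$.
\end{proposition}

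\subsection{An optimality guarantee for ordered bandits}

\begin{theorem}[Optimality for ordered arms]\label{th:ordered}
In every ordered bandit, and for every suboptimal arm $a$, Algorithm 1 satisfies
\[
\lim_{T\to\infty}\frac{\E N_a(T)}{\log T}=\frac1{I(P_a,P_*)} .
\]
\end{theorem}

Combining this theorem with the two preceding propositions gives the following dichotomy.

\begin{corollary}[Efficiency without the family]\label{cor:mlr}
Let $a$ be a suboptimal arm of an ordered bandit. If $(P_a,P_*)$ has monotone likelihood ratio, Algorithm 1 satisfies $\E N_a(T)/\log T\to1/\KL(P_a\|P_*)$. If it does not and $\KL(P_a\|P_*)<\infty$, every policy that is uniformly good on ordered bandits has $\liminf_T\E N_a(T)/\log T>1/\KL(P_a\|P_*)$.
\end{corollary}

One policy is thus efficient for all one-parameter exponential families with a monotone sufficient statistic and all location families with a log-concave density. It stays efficient if the rewards pass through an unknown strictly increasing map. In particular, it recovers the factor of two lost by the mean for Laplace noise in Example~\ref{ex:mean}. The Cauchy likelihood ratio is not monotone, so efficiency for Cauchy noise requires the additive structure.

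\subsection{An optimality guarantee for additive bandits}

\begin{theorem}[Adaptation to the noise law]\label{th:additive}
In every additive bandit, Algorithm 2 satisfies
\[
\limsup_{T\to\infty}\frac{\Reg_T}{\log T}\le\bar c(\mu,F)<\infty .
\]
Suppose also that $\kappa:\R\to[0,\infty]$ is continuous. Suppose that either $\Gamma$ is invariant under adding a constant to all coordinates, or $\Gamma$ is invariant under positive scaling and $\mu_*\ne0$. Then
\[
\lim_{T\to\infty}\frac{\Reg_T}{\log T}=c(\mu,F).
\]
\end{theorem}

Continuity of the divergence is the kind of condition that Lai and Robbins already impose when the family is known. It holds for Gaussian noise and for every noise with a Lipschitz log-density, including the Laplace, logistic, Student and Cauchy laws.

\begin{example}
If $\Gamma$ contains all vectors with a unique maximum, then
\[\bar c(\mu,F)=\sum_{a\ne*}\frac{\Delta_a}{\inf_{z\ge\Delta_a}\kappa(z)}.\]
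The regret is therefore asymptotic to $\sum_{a\ne *}\Delta_a\log T/\log(1+\Delta_a^2/4)$ for standard Cauchy noise, and it is $o(\log T)$ for uniform noise. The policy is the same in both cases. Unimodal and Lipschitz structures are also translation invariant.

Linear bandits, where $\mu_a=\langle x_a,v\rangle$ for known features $x_a$, are invariant under scaling. When $\mu_*\neq0$, Algorithm 2 therefore attains the constant of Lattimore and Szepesv\'ari (2017) for Gaussian noise of unknown variance. It attains the corresponding known-noise constant for every other continuous symmetric law with continuous $\kappa$.
\end{example}

\section{Conclusion}\label{sec:conc}

The best arm of a bandit is a free calibration sample, and conformal martingales turn it into a substitute for the unknown likelihood. Under stochastic dominance the substitute is exact precisely for monotone likelihood ratios. Under a common noise law it is exact for all the structures in Theorem~\ref{th:additive}.

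Our guarantees are first order and hold for each fixed bandit. We have not optimized the lower-order terms, which depend on the reward laws and can be large. Algorithm 2 assumes a unique best arm, and we make no claim about the cost of computing its infima for a general $\Gamma$. Sharp finite-horizon bounds remain open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
S. Agrawal, S. Juneja and W. Koolen (2021). Regret minimization in heavy-tailed bandits. \emph{COLT}.

S. Arnold, Y. J. Choe, M. Scarsini and I. Tsetlin (2026). Betting on bets: anytime-valid tests for stochastic dominance. arXiv:2604.21851.

K. Ashutosh, J. Nair, A. Kagrecha and K. Jagannathan (2021). Bandit algorithms: letting go of logarithmic regret for statistical robustness. \emph{AISTATS}.

A. Baransi, O.-A. Maillard and S. Mannor (2014). Sub-sampling for multi-armed bandits. \emph{ECML PKDD}.

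D. Baudry, E. Kaufmann and O.-A. Maillard (2020). Sub-sampling for efficient non-parametric bandit exploration. \emph{NeurIPS}.

S. Bhattacharyya and A. Ramdas (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.

P. Bickel (1982). On adaptive estimation. \emph{Ann. Statist.} 10.

A. Burnetas and M. Katehakis (1996). Optimal adaptive policies for sequential allocation problems. \emph{Adv. Appl. Math.} 17.

H. P. Chan (2020). The multi-armed bandit problem: an efficient nonparametric solution. \emph{Ann. Statist.} 48.

H. Chernoff (1959). Sequential design of experiments. \emph{Ann. Math. Statist.} 30.

R. Combes, S. Magureanu and A. Proutiere (2017). Minimal exploration in structured stochastic bandits. \emph{NeurIPS}.

R. Degenne and G. Serr\'e (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.

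K. Dong and T. Ma (2023). Asymptotic instance-optimal algorithms for interactive decision making. \emph{ICLR}.

P. Dupuis and R. Ellis (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.

A. Garivier, P. M\'enard and G. Stoltz (2019). Explore first, exploit next: the true shape of regret in bandit problems. \emph{Math. Oper. Res.} 44.

T. Graves and T. L. Lai (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM J. Control Optim.} 35.

J. H\'ajek (1974). Asymptotic sufficiency of the vector of ranks in the Bahadur sense. \emph{Ann. Statist.} 2.

J. Hodges and E. Lehmann (1963). Estimates of location based on rank tests. \emph{Ann. Math. Statist.} 34.

J. Honda and A. Takemura (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. \emph{J. Mach. Learn. Res.} 16.

T. L. Lai and H. Robbins (1985). Asymptotically efficient adaptive allocation rules. \emph{Adv. Appl. Math.} 6.

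T. Lattimore and C. Szepesv\'ari (2017). The end of optimism? An asymptotic analysis of finite-armed linear bandits. \emph{AISTATS}.

P. Massart (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18.

A. Ramdas (2026). A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752.

T. Robertson, F. Wright and R. Dykstra (1988). \emph{Order Restricted Statistical Inference}. Wiley.

M. Sion (1958). On general minimax theorems. \emph{Pacific J. Math.} 8.

C. Stein (1956). Efficient nonparametric testing and estimation. \emph{Proc. Third Berkeley Symp.}

V. Vovk (2021). Testing randomness online. \emph{Statist. Sci.} 36.
\par}

\appendix

\section{Auxiliary Lemmas}\label{app:lem}

We regard all rewards as drawn in advance, which does not change the law of either policy. For Algorithm 1 there is one iid sequence per arm. For Algorithm 2 there is an independent sequence of duels for each pair, and independent rewards for each other use. Every pair then has an infinite sequence of independent duels, whether or not the policy runs them.

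\begin{lemma}[Uniform approximation of the log bets]\label{lem:unif}
Fix a pair $(a,b)$. There is a random integer $G$, with all moments finite, such that for all $n\ge G$ and all $\theta$,
\[
\Big|\frac1n\sum_{i=1}^n\log f_\theta\big(p_{ab,i}(\delta)\big)-J_{ab,\theta}(\delta)\Big|\le\theta n^{-1/4}
\]
at $\delta=0$. If $F_b$ is continuous, $G$ can be chosen so that this holds for all $\delta\in\R$ simultaneously.
\end{lemma}

\begin{proof}
Let $\hat F_i$ be the empirical CDF of the calibration rewards of duel $i$. Let $\hat V_i(\delta)$ be \eqref{eq:V} with $\hat F_i$ in place of $F_b$. Then $p_{ab,i}(\delta)=(i\hat V_i(\delta)+U_i)/(i+1)$, so for every $\delta$
\[
|p_{ab,i}(\delta)-V_{ab,i}(\delta)|\le d_i:=\|\hat F_i-F_b\|_\infty+1/(i+1).
\]
Let $e_n(\delta)$ be the sup-distance between the empirical and true CDFs of the iid variables $V_{ab,1}(\delta),\dots,V_{ab,n}(\delta)$. By the Lipschitz property and integration by parts, the left side in the lemma is at most $\theta\{e_n(\delta)+n^{-1}\sum_{i\le n}d_i\}$.

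If $F_b$ is continuous, $V_{ab,i}(\delta)$ is a nondecreasing function of $X_i$. Then $\sup_\delta e_n(\delta)$ is at most the corresponding distance for $X_1,\dots,X_n$. In either case DKW shows that, outside an event of probability at most
\[
2e^{-2n^{1/3}}+\sum_{i\ge\sqrt n}2e^{-2i^{1/3}},
\]
we have $e_n\le n^{-1/3}$ and $\|\hat F_i-F_b\|_\infty\le i^{-1/3}$ for all $i\ge\sqrt n$. The braces are then $O(n^{-1/3})$, which is at most $n^{-1/4}$ for large $n$. The exceptional probabilities decay faster than any power of $n$, so the last failure time has all moments.
\end{proof}

\begin{lemma}[Concentration of the center]\label{lem:center}
There is $\gamma=\gamma(F)>0$ such that the center $\hat m$ of $n$ iid copies of $\mu_a+\xi$ satisfies $\P(|\hat m-\mu_a|>r)\le2e^{-\gamma nr^2}$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Take $\mu_a=0$. The function $h(m)=\E\arctan(\xi-m)$ vanishes at zero. On $[-1,1]$ its derivative is at most $-u$, where $u:=\E[(1+(|\xi|+1)^2)^{-1}]>0$. If $\hat m>r$, the average of $\arctan(\xi_i-r)$ is positive although its mean is at most $-ur$. Hoeffding's inequality bounds this probability by $\exp(-2nu^2r^2/\pi^2)$. The lower tail is handled in the same way.
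\end{proof}

For an additive bandit and $a\ne*$, put $I_{a,k}:=\max_{\theta\le k}J_{a*,\theta}$. These functions are continuous on $[-\infty,\infty]$, take values in $[0,k]$, and increase with $k$. By Proposition~\ref{prop:info}, $I_{a,k}(\lambda_a-\mu_*)\uparrow\kappa(\lambda_a-\mu_a)$. Put also
\[B_s:=\{\lambda\in\Lambda_*:|\lambda_*-\mu_*|\le2/s\}.\]

\begin{lemma}[Finitely many bets suffice]\label{lem:compact}
If all $\eta_a>0$ and $\sum_{a\ne*}\eta_a\kappa(\lambda_a-\mu_a)\ge1$ on $\overline{\Alt}$, then
\[
\liminf_{s\to\infty}\ \inf_{\lambda\in B_s}\sum_{a\ne*}\eta_aI_{a,k_s}(\lambda_a-\lambda_*)\ge1 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon>0$ and points $\lambda^s\in B_s$, along a subsequence, at which the sum is at most $1-\epsilon$. Pass to a limit $\lambda\in[-\infty,\infty]^K$, which has $\lambda_*=\mu_*$. For fixed $k$, monotonicity in $k$ and continuity give $\sum_a\eta_aI_{a,k}(\lambda_a-\mu_*)\le1-\epsilon$. Letting $k\to\infty$ yields $\sum_a\eta_a\kappa(\lambda_a-\mu_a)\le1-\epsilon$. Since $\kappa(\pm\infty)=\infty$, the vector $\lambda$ is finite. Hence $\lambda\in\overline{\Alt}$, a contradiction.
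\end{proof}

\section{Proofs}\label{app:proofs}

\textbf{Proof of Proposition~\ref{prop:info}.}
Write $V=V_{ab,1}(\delta)$. Let $q(u)=\inf\{x:F_b(x)\ge u\}$, with values in $[-\infty,\infty]$.

\textbf{Part 1.} Let $\mathcal Q$ be the set of laws on $[-\infty,\infty]$ that dominate $P_b$. It is convex and weakly compact. Given $Q'\in\mathcal Q$, couple $Y\sim P_b$ and $Y'\sim Q'$ with $Y\le Y'$, and replace $Y'$ by $Y$ when $Y'=\infty$. The new law lives on $\R$, dominates $P_b$, and is at least $Q'$ as a measure on $\R$. Its divergence from $P_a$ is thus no larger, so $I(P_a,P_b)=\inf_{\mathcal Q}\KL(P_a\|Q')$.

The last expression in \eqref{eq:DV} is concave and continuous in $\varphi$, and affine and continuous in the second measure. As $\mathcal Q$ is compact and convex, the minimax theorem of Sion (1958) gives
\[
I(P_a,P_b)=\sup_{\varphi\in C[-\infty,\infty]}\Big\{P_a\varphi+1-\max_{Q'\in\mathcal Q}Q'e^\varphi\Big\}.
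\]
Let $\bar\varphi(x)=\max_{y\ge x}\varphi(y)$, a nonincreasing function with $\bar\varphi\ge\varphi$. Moving each $x$ to the smallest maximizer $y\ge x$ transforms $P_b$ into some $Q'\in\mathcal Q$ with $Q'e^\varphi=P_be^{\bar\varphi}$. The braces are therefore at most $P_a\bar\varphi+1-P_be^{\bar\varphi}$.

Put $\psi=\bar\varphi\circ q$. It is bounded and nonincreasing, and $\int_0^1e^\psi=P_be^{\bar\varphi}$. At $\delta=0$ we have $V\le F_b(X_1)$, so $q(V)\le X_1$ and $\psi(V)\ge\bar\varphi(X_1)$. Define $\psi_n(j/n)$ by rounding $\psi(\max(j-1,0)/n)$ up to a multiple of $1/n$, and interpolate linearly. Then $\psi_n\ge\psi$, and $\psi_n\to\psi$ boundedly at every continuity point. The density $f=e^{\psi_n}/\int e^{\psi_n}$ is in the monotone dictionary. Using $-\log x\ge1-x$,
\[
\E\log f(V)\ge P_a\bar\varphi+1-\int_0^1e^{\psi_n}\longrightarrow P_a\bar\varphi+1-P_be^{\bar\varphi}.
\]
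Taking the supremum over $\varphi$ proves the claim.

\textbf{Part 2.} Here $V=F_b(X_1-\delta)$, so continuity in $\delta\in[-\infty,\infty]$ follows by dominated convergence. The rational piecewise-linear functions are dense in $C[0,1]$. By \eqref{eq:DV}, $\sup_\theta J_{ab,\theta}(\delta)$ is the divergence of the law of $V$ from the uniform law. At $\delta=\pm\infty$, $V$ is constant and this divergence is infinite.

For finite $\delta$, let $P$ be the law of $X_1-\delta$ and let $D=\{x:q(F_b(x))\ne x\}$. The set $D$ is $P_b$-null and $F_b(D)$ is countable. If $P(D)>0$, then $V$ has an atom, and both the divergence above and $\KL(P\|P_b)$ are infinite. If $P(D)=0$, then $q$ inverts $F_b$ almost surely under both $P$ and $P_b$. Since $F_b$ maps $P_b$ to the uniform law, data processing in both directions shows that the two divergences agree. Finally, $\KL(P\|P_b)=\kappa(\delta+\mu_b-\mu_a)$.\hfill$\blacksquare$

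\bigskip\noindent\textbf{Proof of Theorem~\ref{th:valid}.}
If $X_i-\delta\sim P_b$, the $i+1$ values compared in duel $i$ are iid, and $p_{ab,i}(\delta)$ is uniform.

\textbf{Part 1.} For fixed calibration rewards and $U_i$, the $p$-value is nondecreasing in $X_i$. Since $P_*\succeq P_b$ and each $f_\theta$ is nonincreasing, coupling gives $\E f_\theta(p_{*b,i}(0))\le1$. The duels of a pair are independent, so $(M_{*b,n}(0))_n$ is a nonnegative supermartingale started at one. Let $R$ be the number of $r\ge1$ with $\beta_r\le\max_{b\ne*}\sup_nM_{*b,n}(0)$. Ville's inequality gives the bound on $\E R$. As $\beta_r$ increases, $*$ is active in every round after $R$.

\textbf{Part 2.} Fix $b$ and follow $W_b:=\prod_{a\ne b}M_{ab,n_{ab}}(\mu_a-\mu_b)$ from one duel to the next. Each duel uses fresh rewards, so its $p$-value at the true shift is uniform given the whole past. Thus $W_b$ is a nonnegative martingale started at one.

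Suppose pull $t$ exploits a suboptimal arm $b=b_s$. Then $\mu\in\Lambda_b$ and $s^3\ge Z_s\ge\log\beta_t$. If $\mu\in A_s$, then $W_b$ has reached $\beta_t$. Otherwise $|\tilde\mu_s-\mu_b|>1/s$. By Ville's inequality and Lemma~\ref{lem:center}, such a pull has probability at most
\[
\frac{K-1}{\beta_t}+\sum_{s:\,s^3\ge\log\beta_t}2e^{-\gamma s^6}\le\frac{C}{\beta_t},
\]
where $C$ depends on $K$ and $F$. This is summable in $t$.\hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Proposition~\ref{prop:lower}.}
For two bandits $P,Q$ and an event $\mathcal E$ determined by the first $T$ pulls, the chain rule and data processing give (Garivier et al., 2019)
\[
\sum_a\E_PN_a(T)\,\KL(P_a\|Q_a)\ge\P_P(\mathcal E)\log\frac1{\P_Q(\mathcal E)}-\log2 .
\]
Suppose the policy is uniformly good on both, and every optimal arm of $P$ is suboptimal in $Q$. Let $\mathcal E$ be the event that those arms receive at least $T/2$ pulls in total. By Markov's inequality, $\P_P(\mathcal E)\to1$ and $\P_Q(\mathcal E)=o(T^{\epsilon-1})$ for all $\epsilon>0$. Hence
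\begin{equation}\label{eq:com}
\liminf_T\frac1{\log T}\sum_a\E_PN_a(T)\,\KL(P_a\|Q_a)\ge1 .
\end{equation}

\textbf{Part 1.} Take $Q'\succeq P_*$ with finite $\KL(P_a\|Q')$. If there is none, the claim is trivial. Replace $P_a$ by $(1-\epsilon)Q'+\epsilon P_*^+$, where $P_*^+$ is $P_*$ shifted up by one. This law dominates $P_*$ and differs from it, so the new bandit is ordered with unique best arm $a$. Its divergence from $P_a$ is at most $\KL(P_a\|Q')-\log(1-\epsilon)$. Apply \eqref{eq:com}, let $\epsilon\downarrow0$, and optimize over $Q'$.

\textbf{Part 2.} Assume the lower limit is finite. Along a subsequence attaining it, $\E N_a(T)/\log T\to\eta_a$ for every $a\ne*$. Let $\lambda\in\Alt$ and $\epsilon>0$. If all $\kappa(\lambda_a-\mu_a)$ are finite, \eqref{eq:com} gives $\sum_{a\neq *}(\eta_a+\epsilon)\kappa(\lambda_a-\mu_a)\ge1$. If one is infinite, the same inequality is trivial. So $(\eta_a+\epsilon)_a$ is feasible in \eqref{eq:GL}. Let $\epsilon\downarrow0$.\hfill$\blacksquare$

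\bigskip\noindent\textbf{Proof of Proposition~\ref{prop:mlr}.}
Suppose the ratio $L$ is nonincreasing, and let $L_n$ be its truncation to $[1/n,n]$. For $Q'\succeq Q$ we have $Q'L_n\le QL_n\le1+1/n$. By \eqref{eq:DV},
\[
\KL(P\|Q')\ge P\log L_n-\log(1+1/n)\longrightarrow P\log L=\KL(P\|Q),
\]
since $P(\log L)^-\le1$. Hence $I(P,Q)=\KL(P\|Q)$.

Now suppose $\KL(P\|Q)<\infty$ and the ratio is not monotone. There are disjoint intervals $A$ to the left of $B$, both of positive $Q$-measure, with $P(A)/Q(A)<P(B)/Q(B)$. Otherwise the conditional expectations of $dP/dQ$ on dyadic partitions would be nonincreasing, and martingale convergence would give a nonincreasing version of $dP/dQ$. For small $t>0$, define
\[
dQ_t=\Big(1-\frac{t\mathbf 1_A}{Q(A)}+\frac{t\mathbf 1_B}{Q(B)}\Big)dQ .
\]
Then $Q_t\succeq Q$, and
\[
\KL(P\|Q_t)-\KL(P\|Q)=-P(A)\log\Big(1-\frac t{Q(A)}\Big)-P(B)\log\Big(1+\frac t{Q(B)}\Big).
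\]
The derivative at $t=0$ is $P(A)/Q(A)-P(B)/Q(B)<0$. Hence $I(P,Q)<\KL(P\|Q)$.\hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Theorem~\ref{th:ordered}.}
Fix $0<v<I(P_a,P_*)$. By Proposition~\ref{prop:info}, some $\theta$ has $J_{a*,\theta}(0)>v$. By \eqref{eq:mix} and Lemma~\ref{lem:unif}, there is a random integer $G$ with all moments finite such that $\log M_{a*,n}(0)\ge vn$ for all $n\ge G$. Let $R$ be as in Theorem~\ref{th:valid}.

Suppose $a$ is pulled in a round $r>R$. Arm $*$ is active in that round, so $a$ must be active too. With $n=n_{a*}$, this forces
\[
n\le\max\{G,\ v^{-1}\log\beta_r\}.
\]
At the start of the round, $N_*\ge r-1-R$. If $n<N_a$, the maximality of $n$ gives $(n+1)(n+2)/2>N_*$, and so
\[
r-1-R\le\tfrac12(G+2)^2+\tfrac12(v^{-1}\log\beta_r+2)^2 .
\]
The last term is at most $r/2$ plus a constant depending on $v$. Hence $r\le R':=2R+(G+2)^2+C_v$ for a constant $C_v$.

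In rounds after $R'$, arm $a$ is therefore pulled only when $N_a=n$. The first $T$ pulls occupy at most $T$ rounds, so
\[
N_a(T)\le R'+G+1+v^{-1}\log\beta_T .
\]
Take expectations, divide by $\log T$, and let $v\uparrow I(P_a,P_*)$. This proves the upper bound and shows that the policy is uniformly good on ordered bandits. Proposition~\ref{prop:lower} supplies the matching lower bound.\hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Theorem~\ref{th:additive}.}
Let $\Delta_{\min}=\min_{a\ne*}\Delta_a$. Every $\lambda\in\overline{\Alt}$ has $\lambda_a-\mu_a\ge\Delta_{\min}$ for some $a\ne*$. For $z\ge\Delta_{\min}$, Pinsker's inequality gives
\[\kappa(z)\ge2\sup_x\{F(x)-F(x-\Delta_{\min})\}^2>0.\]
Hence $\bar c:=\bar c(\mu,F)<\infty$. Fix $\bar c<c_1<c_2<c_3$. Choose $\eta$ feasible for $\bar c$ with $\langle\eta,\Delta\rangle<c_1$, where inner products run over $a\ne*$. Below, $C$ and all $o(\cdot)$ and $O(\cdot)$ terms are deterministic. They may depend on the bandit and on these choices.

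\paragraph{A time after which the estimates are accurate.}
By Lemmas~\ref{lem:unif} and~\ref{lem:center}, there is a random integer $G_0\ge1$ with all moments finite and the following properties. For every stage $s\ge G_0$,
\[
\max_a|\hat\mu_a-\mu_a|\le s^{-1/4},\qquad b_s=*,\qquad|\tilde\mu_s-\mu_*|\le\frac1{4s^2}.
\]
For every $n\ge G_0$, the bound of Lemma~\ref{lem:unif} holds for all pairs $(a,*)$ and all $\delta$.

For $s\ge G_0$ we then have $A_s\subseteq B_s$. We also have $A_S\subseteq A_s$ for $S>s$, because
\[
\frac1S+\frac1{4S^2}+\frac1{4s^2}\le\frac1{s+1}+\frac1{2s^2}\le\frac1s .
\]
Each stage from $G_0$ on runs at least one duel of every pair $(a,*)$. At a stage $s\ge2G_0$, each such pair therefore has at least $s/2\ge G_0$ past duels. Consequently
\[
\sup_\delta|\hat I_a(\delta)-I_{a,k_s}(\delta)|\le\epsilon_s:=k_s(s/2)^{-1/4}=o(1).
\]

\paragraph{Each late stage is nearly optimal.}
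Let $s\ge2G_0$ and put $\Psi_s(m):=\inf_{\lambda\in A_s}\sum_{a\ne*}m_aI_{a,k_s}(\lambda_a-\lambda_*)$. We claim that, once $s$ also exceeds a deterministic $s_1$,
\begin{equation}\label{eq:stage}
\Psi_s(m_s)\ge\langle m_s,\Delta\rangle/c_2 .
\end{equation}
This is trivial if $A_s$ is empty. Otherwise $|\hat\Psi_s(m)-\Psi_s(m)|\le s\epsilon_s$ for every admissible $m$. Put $|\eta|=\sum_a\eta_a$, and round $s\eta/|\eta|$ to an admissible $m'$ with error at most one per coordinate. Lemma~\ref{lem:compact}, together with $A_s\subseteq B_s$ and $0\le I_{a,k_s}\le k_s$, gives
\[
\hat\Psi_s(m')\ge\frac s{|\eta|}-o(s).
\]
The accuracy of $\hat\mu$ gives
\[
1+\langle m',\hat\Delta\rangle=\frac{s\langle\eta,\Delta\rangle}{|\eta|}+o(s).
\]
For large $s$ the ratio in step 3 is thus at least $1/c_1$ at $m'$, and hence at its maximizer $m_s$. It follows that
\[\Psi_s(m_s)\ge\langle m_s,\hat\Delta\rangle/c_1-s\epsilon_s=\langle m_s,\Delta\rangle/c_1-o(s).\]
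Since $\langle m_s,\Delta\rangle\ge s\Delta_{\min}$, this proves \eqref{eq:stage}. Put $G_1:=\max(2G_0,s_1+1)$.

\paragraph{Evidence keeps pace with cost.}
Let $S\ge G_1$ and $\lambda\in A_S$, and write $\delta_a=\lambda_a-\lambda_*$. After stage $S$ we have $G_0\le n_{a*}\le2S^2$. Apply \eqref{eq:mix} and Lemma~\ref{lem:unif} with the best index $\theta\le k_S$ for $\delta_a$. This gives
\[
\log M_{a*,n_{a*}}(\delta_a)\ge n_{a*}I_{a,k_S}(\delta_a)-k_Sn_{a*}^{3/4}-k_S^2 .
\]
Now $n_{a*}\ge\sum_{s=G_1}^Sm_{s,a}$, and for $G_1\le s\le S$ we have $I_{a,k_S}\ge I_{a,k_s}\ge0$ and $\lambda\in A_s$. Summing over $a$ and using \eqref{eq:stage},
\begin{equation}\label{eq:evid}
\sum_{a\ne*}\log M_{a*,n_{a*}}(\delta_a)\ge\frac{\Sigma_S}{c_2}-CS^{3/2}\log(S+1),\qquad\Sigma_S:=\sum_{s=G_1}^S\langle m_s,\Delta\rangle .
\end{equation}

Let $\mathcal C_S$ be the sum of the gaps of all exploration pulls in stages $1,\dots,S$. Any stage $s$ makes $O(s^8)$ exploration pulls, so $\mathcal C_S\le CS^9$ always. In a stage $s\ge G_1$, step 2 and all calibration rewards use arm $*$. Such a stage costs exactly $\langle m_s,\Delta\rangle+2\sum_a\Delta_a$. For $S\ge G_1^9$ we therefore have
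\[
\Sigma_S\le\mathcal C_S\le\Sigma_S+CS,\qquad S^2/C\le\Sigma_S\le CS^2 .
\]
Compare these bounds with \eqref{eq:evid} and with the cap $S^3$. For a deterministic $s_2$ and $G:=\max(G_1^9,s_2)$, we obtain
\begin{equation}\label{eq:pace}
Z_S\ge\mathcal C_S/c_3\qquad\text{for all }S\ge G .
\end{equation}
The variable $G$ has all moments finite.

\paragraph{Summing the regret.}
Let $S$ be the last stage begun by time $T$. If $S\le G$, exploration has cost at most $CG^9$. Otherwise, stage $S$ began because $Z_{S-1}<\log\beta_T$, and \eqref{eq:pace} gives $\mathcal C_{S-1}\le c_3\log\beta_T$. This forces $S\le C\sqrt{\log\beta_T}$, and stage $S$ costs at most $CS$. Exploitation contributes a bounded expected regret by Theorem~\ref{th:valid}. Altogether,
\[
\Reg_T\le c_3\log\beta_T+C\sqrt{\log\beta_T}+C\,\E G^9+C .
\]
Divide by $\log T$, let $T\to\infty$, and then let $c_3\downarrow\bar c$. This proves the first assertion, and shows that the policy is uniformly good.

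\paragraph{The two constants agree.}
Let $\lambda\in\overline{\Alt}$ be the limit of points $\lambda^n\in\Lambda_*$. If $\Gamma$ is translation invariant, add $\mu_*-\lambda^n_*$ to every coordinate of $\lambda^n$. If $\Gamma$ is scale invariant and $\mu_*\ne0$, multiply $\lambda^n$ by $\mu_*/\lambda^n_*$, which is positive for large $n$. In both cases the new points lie in $\Alt$ and still converge to $\lambda$. So $\Alt$ is dense in $\overline{\Alt}$. Continuity of $\kappa$ then makes the two constraints in \eqref{eq:GL} identical, and $\bar c(\mu,F)=c(\mu,F)$. Proposition~\ref{prop:lower} gives the matching lower bound.\hfill$\blacksquare$

\end{document}
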